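\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan]{hyperref}

\newcommand{\M}{\mathbf{M}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\ai}{\mathrm{ai}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\An}{\mathrm{An}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\dCat}{{\dagger}\mathrm{Cat}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\sSet}{\mathrm{sSet}}
\newcommand{\sCat}{\mathrm{sCat}}
\newcommand{\PC}{\mathrm{PC}}
\newcommand{\Seg}{\mathrm{Seg}}
\DeclareMathOperator{\Alg}{Alg}
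\DeclareMathOperator{\Dagg}{Dag}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\RMap}{RMap}
\DeclareMathOperator{\Sing}{Sing}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{construction}[theorem]{Construction}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{maintheorema}{Theorem A}
\newtheorem*{maintheoremb}{Theorem B}
\newtheorem*{maintheoremc}{Theorem C}
\newtheorem*{maintheoremd}{Theorem D}

\title[Models for enriched and higher dagger categories]{Models for dagger enriched categories\\ and dagger $(\infty,n)$-categories}
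\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We construct a model structure on the strict dagger objects of any model category with suitable notions of object and opposite, and prove that it presents the homotopy-coherent dagger objects.
  We first use this to extend the dagger Bergner model structure from simplicial to general enrichments, and to determine its fibrations.
  We then show that the dagger Joyal model structure is cartesian and that every dagger quasi-category is fibrant in it.
  Finally, we iterate the construction and obtain, for every $n$, a cartesian model category presenting fully-dagger $(\infty,n)$-categories.
  This involves proving that they are the dagger categories enriched in fully-dagger $(\infty,n-1)$-categories, as predicted by Ferrer et al.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

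\section{Introduction}

A dagger on a category can be described strictly or coherently.
Strictly, it is an anti-involution which fixes every object.
Coherently, it is an anti-involution together with a class of homotopy fixed points which covers all objects.
Stehouwer and Steinebrunner proved that the two descriptions agree for ordinary categories \cite{SS24}.
Ferrer et al.\ used the coherent one to define dagger enriched $\infty$-categories and fully-dagger $(\infty,n)$-categories \cite{FHJ24}; as they record, the definition for $n=1$ was proposed independently by Henry.

Model categories for this theory are due to Akasaka, in the case $n=1$ with simplicial enrichment.
The dagger Bergner and dagger Joyal model structures are constructed and compared in \cite{Aka26a}, dagger Rezk models are added in \cite{Aka26b}, and all of them are shown to present the coherent notion in \cite{Aka26c}.
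The first of these papers leaves open the description of the dagger Bergner fibrations and of the dagger Joyal fibrant objects \cite[Remarks 2.4.16 and 3.5.8]{Aka26a}.

We extend these results to general enrichments and to all $n$, and we answer both questions.
Our starting point is to define unitary equivalence without intervals.
Two objects of a dagger object $X$ are equivalent when they give the same map $\one\to X$ in the homotopy category of \emph{anti-involutive} objects.
This definition makes sense in any model for categories, and it requires no analysis of pushouts of enriched categories.

\subsection*{The main theorems}

A \emph{model category with objects} is a combinatorial model category with a set-of-objects functor satisfying three axioms (Definition~\ref{def.objects}).
A \emph{reversal} on it is an operation $X\mapsto X^{\op}$ (Definition~\ref{def.reversal}).
From these data one forms the category $\M^{\dag}$ of strict dagger objects and the $\infty$-category $\Dagg(\M_\infty)$ of coherent ones (Definition~\ref{def.Dag}).

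\begin{maintheorema}[Theorems~\ref{thm.existence}, \ref{thm.fibrant}, \ref{thm.rectification} and Proposition~\ref{prop.cartesian}]
  Let $\M$ be a model category with objects and a reversal.
  Then $\M^{\dag}$ has a combinatorial model structure such that:
  \begin{enumerate}
    \item trivial fibrations and fibrant objects are detected in $\M$;
    \item it is left proper if $\M$ is, and cartesian if $\M$ is cartesian and $\one$ is terminal;
    \item there is an equivalence $(\M^{\dag})_\infty\simeq\Dagg(\M_\infty)$.
  \end{enumerate}
\end{maintheorema}

For $X\in\M^{\dag}$, let $\Pi(X)$ be the fundamental groupoid of $\RMap_{\M^{\dag}}(\one,X)$ on the set of objects of $X$.
An arrow of $\Pi(X)$ is an equivalence \emph{together with} the homotopy class of its unitarity data.

\begin{maintheoremb}[Theorems~\ref{thm.enriched} and \ref{thm.right-proper}]
  Let $\V$ be a combinatorial closed symmetric monoidal model category which satisfies the monoid axiom and has cofibrant unit.
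  Dagger $\V$-categories form a combinatorial model category presenting $\Dagg(\Cat(\V)_\infty)$, in which:
  \begin{enumerate}
    \item the weak equivalences are the local weak equivalences which are surjective up to coherently unitary equivalence;
    \item the fibrant objects are the locally fibrant ones;
    \item a map $p$ with fibrant target is a fibration if and only if it is a local fibration and $\Pi(p)$ is an isofibration.
  \end{enumerate}
  If $\V$ is right proper, then (3) holds for every target and the model structure is right proper.
\end{maintheoremb}

This covers dagger dg categories and dagger spectral categories.
For $\V=\sSet$ it gives the model structure of \cite[Theorem A]{Aka26a}, which is therefore proper.
One cannot replace $\Pi$ by the groupoid of coherently unitary classes in the homotopy category: the question of \cite[Remark 2.4.16]{Aka26a} has a negative answer (Example~\ref{ex.circle}).

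\begin{maintheoremc}[Theorem~\ref{thm.joyal}]
  The dagger Joyal model structure of \cite[Theorem B]{Aka26a} is cartesian, and its fibrant objects are exactly the dagger quasi-categories.
  A map $p$ between them is a fibration if and only if it is an inner fibration and $\Pi(p)$ is an isofibration.
\end{maintheoremc}

Since the construction preserves cartesian model categories, it can be iterated.
Write $\PC(\V)$ for Simpson's model category of $\V$-precategories \cite{Sim12}.
Write $\dCat_{(\infty,n)}$ and $\dCat[\calV]$ for the $\infty$-categories of fully-dagger $(\infty,n)$-categories and of dagger $\calV$-categories of \cite{FHJ24}.

\begin{maintheoremd}[Theorems~\ref{thm.induction} and \ref{thm.higher}]
  Let $\V_0$ be the Kan--Quillen model category and put $\V_n:=\PC(\V_{n-1})^{\dag}$.
  For every $n\geq1$, the model category $\V_n$ is combinatorial, left proper and cartesian, and
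  \[
    (\V_n)_\infty\simeq\dCat[\dCat_{(\infty,n-1)}]\simeq\dCat_{(\infty,n)}.
  \]
  In particular, $\dCat_{(\infty,n)}$ is presentable and cartesian closed.
\end{maintheoremd}

The second equivalence is \cite[Statement 4.2]{FHJ24}, where it has the status of a conjecture.

The closest earlier results are those of \cite{Aka26a,Aka26c}.
For simplicial categories and simplicial sets, they contain the existence, the left properness and part (3) of Theorem~A, as well as the description of the trivial fibrations and of the fibrant dagger simplicial categories.
We use \cite{Aka26a} only to recognize its model structures among ours.
Model structures on anti-involutive objects go back to Drummond-Cole and Hackney \cite{DCH19}.
The enriched theory without daggers is due to Berger--Moerdijk, Muro, Simpson, Gepner--Haugseng and Haugseng, among others \cite{BM13,Mur15,Sim12,GH15,Hau15}.

\subsection*{Organization}

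The sections have the following contents:
\begin{itemize}
  \item Section~\ref{sec.objects} introduces model categories with objects and describes their fibrations;
  \item Section~\ref{sec.dagger} constructs the dagger model structure and proves Theorem~A;
  \item Sections~\ref{sec.bergner} and \ref{sec.joyal} treat enriched categories and simplicial sets, and prove Theorems~B and C;
  \item Section~\ref{sec.higher} proves Theorem~D.
\end{itemize}

\subsection*{Notation}

The following conventions are in force throughout.
\begin{itemize}
  \item For a model category $\M$, we write $\M_\infty$ for its $\infty$-categorical localization, $\RMap_{\M}$ for the mapping spaces of $\M_\infty$, and $[A,X]:=\pi_0\RMap_{\M}(A,X)$.
  \item A combinatorial model category is \emph{tractable} if it has generating cofibrations with cofibrant domains. It then also has such generating trivial cofibrations \cite[Corollary 2.7]{Bar10}.
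  \item A model category is \emph{cartesian} if it is cartesian closed, its terminal object is cofibrant, and the pushout product $\square$ for $\times$ satisfies the pushout-product axiom.
  \item $\An$ is the $\infty$-category of spaces and $\mathbb Z/2$ is denoted by $C_2$.
\end{itemize}

\section{Model categories with objects}\label{sec.objects}

In this section, we isolate the properties of the set-of-objects functor that we need.
We deduce that fibrations with fibrant target are detected by the trivial cofibrations which add no objects, together with one interval (Proposition~\ref{prop.fibrations}).
No dagger is involved yet; the results will be applied both to $\M$ and to $\M^{\dag}$.

\subsection{Vertical maps and intervals}

Let $\M$ be a combinatorial model category.
Let $\Ob:\M\to\Set$ be a functor with a fully faithful left adjoint $\delta$ and a fully faithful right adjoint $\kappa$.

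\begin{notation}
  We put $\one:=\delta(*)$, so that $\Ob X=\Hom(\one,X)$.
  A map $f$ is \emph{vertical} if $\Ob f$ is bijective.
  For a map of sets $S\to\Ob X$, not necessarily injective, we put
  \[
    X|_S:=X\times_{\kappa\Ob X}\kappa S.
  \]
  Its set of objects is $S$.
  A map $A\to X|_S$ is a map $A\to X$ together with a lift of $\Ob A\to\Ob X$ to $S$.
  In particular, $X|_S\to X$ has the right lifting property against every vertical map.
\end{notation}

\begin{definition}\label{def.objects}
  The pair $(\M,\Ob)$ is a \emph{model category with objects} if:
  \begin{itemize}
    \item[(O1)] the cofibrations are generated by $\varnothing\to\one$ and a set $I_0$ of vertical maps;
    \item[(O2)] the map $\Ob X\to[\one,X]$ is surjective for every $X$;
    \item[(O3)] if $X$ is fibrant and $S\to\Ob X\to[\one,X]$ is surjective, then $X|_S\to X$ is a weak equivalence.
  \end{itemize}
\end{definition}

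\begin{lemma}\label{lem.vertical}
  Assume (O1). Then:
  \begin{enumerate}
    \item cofibrations are injective on objects;
    \item every vertical map factors as a relative $I_0$-cell complex followed by a trivial fibration, both vertical. Hence every vertical cofibration is a retract of a relative $I_0$-cell complex;
    \item if (O2) and (O3) also hold and $A\to X$ is a weak equivalence with $X$ fibrant, then $A\to X|_{\Ob A}$ is a weak equivalence.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The functor $\Ob$ preserves colimits.
  This gives (1) and shows that relative $I_0$-cell complexes are vertical.
  For (2), apply the small object argument to $I_0$.
  The second factor is vertical, so it also lifts against $\varnothing\to\one$.
  For (3), the map $\Ob A\to[\one,A]\cong[\one,X]$ is surjective by (O2); apply (O3) and two-out-of-three.
\end{proof}

\begin{definition}
  An \emph{interval} is a factorization $\one\amalg\one\to\bbH\to\one$ of the fold map into a vertical cofibration and a weak equivalence.
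  We call its objects $0$ and $1$, and write $e:\one\to\bbH$ for the trivial cofibration selecting $0$.
\end{definition}

Intervals exist under (O1), and we fix one.
It is a cylinder on the cofibrant object $\one$.
Thus two objects of a fibrant $X$ agree in $[\one,X]$ if and only if they are the endpoints of a map $\bbH\to X$.
For enriched categories, compare the intervals of \cite{BM13}.

\subsection{Fibrations}

We now assume (O1)--(O3).

\begin{definition}
  A map is a \emph{prefibration} if it has the right lifting property against all vertical trivial cofibrations.
  An object $X$ is \emph{prefibrant} if $X\to *$ is a prefibration.
\end{definition}

\begin{proposition}\label{prop.fibrations}
  We have:
  \begin{enumerate}
    \item a map $p:X\to Y$ with $Y$ prefibrant is a fibration if and only if it is a prefibration and has the right lifting property against $e$;
    \item every prefibrant object is fibrant. In particular, $X|_S$ is fibrant whenever $X$ is.
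  \end{enumerate}
\end{proposition}

\begin{proof}
  (1) The conditions are clearly necessary.
  Assume that they hold, and let $j:A\to B$ be a trivial cofibration.
  Choose a fibrant replacement $B\to R$.
  By Lemma~\ref{lem.vertical}, the map $B\to R|_{\Ob B}$ factors as a vertical trivial cofibration $B\to B'$ followed by a vertical trivial fibration.

  Let $b\in\Ob B\setminus\Ob A$.
  By (O2) for $A$, there is $a_b\in\Ob A$ such that $ja_b$ and $b$ agree in $[\one,B]$.
  Their images in $R$ are therefore joined by a map $\bbH\to R$.
  This map lifts to $R|_{\Ob B}$, and then to $B'$, with endpoints $ja_b$ and $b$.
  Let $A\to A'$ be obtained by attaching a copy of $e$ at $a_b$ for each such $b$.
  The lifts define a map $A'\to B'$ under $A$.
  It is vertical by construction and a weak equivalence by two-out-of-three.
  Factor it as a vertical trivial cofibration $A'\to B''$ followed by a trivial fibration.

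  The composite $A\to A'\to B''$ has the left lifting property against $p$.
  So does the cofibration $A\to B'$, which is a retract of it.
  Given a lifting problem for $j$ against $p$, extend $B\to Y$ over $B'$ using prefibrancy of $Y$, choose a lift $B'\to X$, and restrict it to $B$.

  (2) Apply (1) with $Y=*$, noting that $e$ has a retraction.
  The last assertion holds because $X|_S\to X$ is a prefibration.
\end{proof}

\begin{definition}
  Let $\Pi(X)$ be the groupoid with object set $\Ob X$ whose arrows $x\to y$ are the homotopy classes of paths from $x$ to $y$ in $\RMap_{\M}(\one,X)$.
\end{definition}

The functor $\Pi$ sends weak equivalences to fully faithful functors, and vertical weak equivalences to isomorphisms.
Let $\tau:0\to1$ be the arrow of $\Pi(\bbH)$ lying over the identity of $\Pi(\one)$.

\begin{corollary}\label{cor.isofibration}
  We have:
  \begin{enumerate}
    \item for $X$ fibrant, $\psi\mapsto\psi(\tau)$ identifies $\Pi(X)(x,y)$ with the set of homotopy classes, under $\one\amalg\one$, of maps $\bbH\to X$ with endpoints $x,y$;
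    \item a map $p:X\to Y$ with $Y$ fibrant is a fibration if and only if it is a prefibration and $\Pi(p)$ is an isofibration.
  \end{enumerate}
\end{corollary}

\begin{proof}
  (1) The derived mapping space under $\one\amalg\one$ is the homotopy fiber over $(x,y)$ of $\RMap(\bbH,X)\to\RMap(\one,X)^2$.
  This map is equivalent to the diagonal of $\RMap(\one,X)$.

  (2) Let $p$ be a prefibration, so that $X$ is fibrant.
  If $p$ lifts against $e$, then $\Pi(p)$ is an isofibration by (1).
  Conversely, suppose that $\Pi(p)$ is an isofibration.
  Let $\psi:\bbH\to Y$ and $x\in\Ob X$ satisfy $px=\psi(0)$.
  By (1), there is $\phi:\bbH\to X$ such that $\phi(0)=x$ and $p\phi$ is homotopic to $\psi$ under $\one\amalg\one$.
  By Lemma~\ref{lem.vertical} (2), we may define the homotopy on a cylinder $\bbH\amalg_{\one\amalg\one}\bbH\to K\to\bbH$ whose first map is a vertical cofibration.
  Both inclusions $\bbH\to K$ are then vertical trivial cofibrations.
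  Lift the homotopy starting from $\phi$.
  Its other end lifts $\psi$ and sends $0$ to $x$.
  Now apply Proposition~\ref{prop.fibrations}.
\end{proof}

\section{The dagger model structure}\label{sec.dagger}

In this section, we prove Theorem~A.
The main tool is a model structure on anti-involutive objects in which $\one$ is cofibrant, so that every homotopy fixed point of a fibrant object is represented by a strictly fixed object.

\subsection{Anti-involutive objects and dagger objects}

Let $\M$ be a model category with objects.

\begin{definition}\label{def.reversal}
  A \emph{reversal} on $\M$ is a functor $(-)^{\op}:\M\to\M$ which squares to the identity, satisfies $\Ob\circ(-)^{\op}=\Ob$, and preserves cofibrations and weak equivalences.

  An \emph{anti-involutive object} is an object $X$ with a map $d:X\to X^{\op}$ such that $d^{\op}d=\id$.
  It is a \emph{dagger object} if $\Ob d=\id$.
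  With the maps commuting with $d$, these form categories $\M^{\dag}\subseteq\M^{\ai}$.
  We write $U$ for both forgetful functors to $\M$.
\end{definition}

We fix a reversal.
The functor $U:\M^{\ai}\to\M$ creates limits and colimits, and $\M^{\dag}$ is closed under both because $\Ob$ preserves them.
Both categories are locally presentable.
Indeed, $\M^{\ai}$ is the category of algebras for the colimit-preserving monad $X\mapsto X\amalg X^{\op}$, and $\M^{\dag}$ is an equifier in it \cite[Lemma 2.76 and Theorem 2.78]{AR94}.
The objects $\delta S$ and $\kappa S$ carry unique daggers, and provide fully faithful adjoints to $\Ob:\M^{\dag}\to\Set$.

\begin{notation}\label{not.free}
  For $X\in\M^{\ai}$, let $\Fix X:=\Hom_{\M^{\ai}}(\one,X)$ be the set of objects fixed by $d$.
  For any map $S\to\Fix X$, the restriction $X|_S$ is a dagger object over $X$.

  The left adjoints $L:\M\to\M^{\ai}$ and $F:\M\to\M^{\dag}$ of the forgetful functors are
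  \[
    LX=X\amalg X^{\op}
    \quad\text{and}\quad
    FX=LX\amalg_{L\delta\Ob X}\delta\Ob X.
  \]
  Thus $F\one=\one$.
  If $j$ is vertical, then $Fj$ is vertical and is a pushout of $Lj$ in $\M^{\ai}$.
\end{notation}

We use Smith's theorem in the following form \cite[Proposition 2.2]{Bar10}, \cite[\S A.2.6]{HTT}.

\begin{fact}\label{fact.smith}
  Let $\mathbf K$ be a locally presentable category and $I$ a set of maps in it.
  Let $W$ be the inverse image of the weak equivalences under an accessible functor from $\mathbf K$ to a combinatorial model category.
  Suppose that the $I$-injective maps lie in $W$, and that the $I$-cofibrations in $W$ are closed under pushout and transfinite composition.
  Then $\mathbf K$ has a combinatorial model structure with generating cofibrations $I$ and weak equivalences $W$.
\end{fact}

\begin{lemma}\label{lem.ai}
  The category $\M^{\ai}$ has two combinatorial model structures with weak equivalences created by $U$:
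  \begin{enumerate}
    \item the \emph{projective} one, with fibrations created by $U$ and generating cofibrations $LI_0\cup\{\varnothing\to L\one\}$;
    \item the \emph{mixed} one, with the additional generating cofibration $\varnothing\to\one$.
  \end{enumerate}
  For each of them, $U$ is both left and right Quillen.
\end{lemma}

\begin{proof}
  The functor $U$ preserves colimits and $ULj=j\amalg j^{\op}$.
  Hence relative cell complexes on the maps $Lj$, with $j$ a trivial cofibration, are underlying trivial cofibrations.
  The transfer theorem \cite[Theorem 11.3.2]{Hir03} gives (1), as in \cite{DCH19}.

  All generators in (2) are underlying cofibrations, and maps injective with respect to them are underlying trivial fibrations.
  So Fact~\ref{fact.smith} applies.
  In both cases $U$ and $L$ preserve cofibrations and trivial cofibrations, and $U$ has the right adjoint $X\mapsto X\times X^{\op}$.
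\end{proof}

Unless we say otherwise, $\M^{\ai}$ carries the mixed structure.
We fix an accessible fibrant replacement functor $R$ on it, as supplied by the small object argument.

\subsection{The model structure and its fibrant objects}

We first define the weak equivalences.
We then show that $\M^{\dag}$ is again a model category with objects, which determines its fibrant objects.

\begin{definition}\label{def.u}
  For $X\in\M^{\ai}$, put $h(X):=\pi_0\RMap_{\M^{\ai}}(\one,X)$.
  For $X\in\M^{\dag}$, let $u(X)\subseteq h(X)$ be the image of $\Ob X$.
  Two objects of $X$ are \emph{coherently unitarily equivalent} if they have the same class in $u(X)$.

  A map $f$ of $\M^{\dag}$ is a \emph{dagger equivalence} if $Uf$ is a weak equivalence and $u(f)$ is surjective.
\end{definition}

If $Uf$ is a weak equivalence, then $h(f)$ is bijective and $u(f)$ is injective.
Hence $u$ sends dagger equivalences to bijections.
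A vertical map $f$ is a dagger equivalence as soon as $Uf$ is a weak equivalence.

\begin{theorem}\label{thm.existence}
  The category $\M^{\dag}$ has a combinatorial model structure whose weak equivalences are the dagger equivalences and whose cofibrations are generated by $I^{\dag}:=FI_0\cup\{\varnothing\to\one\}$.
  Its trivial fibrations are created by $U$.
  The inclusion into $\M^{\ai}$ and the functor $U$ preserve cofibrations.
  If $\M$ is left proper, then so is $\M^{\dag}$.
\end{theorem}

\begin{proof}
  We check the hypotheses of Fact~\ref{fact.smith}.

  \emph{Accessibility:}
  Let $K$ be a cylinder on $\one$ in $\M^{\ai}$.
  Then $h(X)$ is the coequalizer of $\Hom(K,RX)\rightrightarrows\Hom(\one,RX)$, so $h$ is accessible.
  Filtered colimits of sets commute with images, so $u$ is accessible too.
  The dagger equivalences are the inverse image of the weak equivalences under $(U,u):\M^{\dag}\to\M\times\Set$, where the weak equivalences of $\Set$ are the bijections.

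  \emph{Injective maps:}
  By adjunction, $p$ is $I^{\dag}$-injective if and only if $Up$ is a trivial fibration.
  Such a map is surjective on objects, and is therefore a dagger equivalence.

  \emph{Closure:}
  By Notation~\ref{not.free}, the maps of $I^{\dag}$ are cofibrations of $\M^{\ai}$.
  So an $I^{\dag}$-cofibration which is a dagger equivalence is an underlying trivial cofibration, and this property passes to pushouts and transfinite composites.
  It remains to see that surjectivity on $u$ does so as well.
  Let $A\to B$ be surjective on $u$ and put $B':=B\amalg_AA'$.
  An object of $B'$ comes from $A'$ or from $B$, and in the second case it has the class of an object coming from $A$.
  Thus $u(A')\to u(B')$ is surjective.
  Transfinite composites are handled by induction, since every object at a limit stage comes from an earlier stage.

  \emph{Left properness:}
  If $\M$ is left proper, a pushout of a dagger equivalence along a cofibration is an underlying weak equivalence.
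  We have just seen that it is surjective on $u$.
\end{proof}

\begin{remark}\label{rem.F}
  The functor $F$ preserves cofibrations because $U$ preserves trivial fibrations.
  It also preserves vertical trivial cofibrations $j$, since $Fj$ is vertical and $UFj$ is a pushout of $j\amalg j^{\op}$.
\end{remark}

The model category $\M^{\dag}$ satisfies (O1).
From now on, $\bbH$ denotes an interval in $\M^{\dag}$.
By Theorem~\ref{thm.existence}, it is also a cylinder on $\one$ in $\M^{\ai}$.

\begin{theorem}\label{thm.fibrant}
  We have:
  \begin{enumerate}
    \item $\M^{\dag}$ is a model category with objects, and $[\one,X]\cong u(X)$ for $X\in\M^{\dag}$;
    \item a dagger object $X$ is fibrant if and only if $UX$ is fibrant.
  \end{enumerate}
\end{theorem}

\begin{proof}
  If $X$ is fibrant, then $UX$ is prefibrant by Remark~\ref{rem.F}, hence fibrant by Proposition~\ref{prop.fibrations}.
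  This is one half of (2).

  (1) The inclusion $\M^{\dag}\subseteq\M^{\ai}$ induces a natural map $\theta:[\one,X]\to h(X)$ under $\Ob X$.
  Suppose that $x,y\in\Ob X$ agree in $h(X)$.
  Then their images are joined by a map $\bbH\to RX$, which lifts to $(RX)|_{\Ob X}$ with endpoints $x,y$.
  The vertical map $X\to(RX)|_{\Ob X}$ is a dagger equivalence by Lemma~\ref{lem.vertical} (3) for $\M$.
  Hence $x$ and $y$ agree in $[\one,X]$.

  If $X$ is fibrant, then $\Ob X\to[\one,X]$ is surjective, so $\theta$ is a bijection onto $u(X)$.
  The same follows for every $X$, because $[\one,-]$, $u$ and $h$ all invert a fibrant replacement.
  This proves (O2).

  For (O3), let $X$ be fibrant and let $S\to[\one,X]$ be surjective.
  Every object of $X$ agrees with an element of $S$ in $[\one,X]$, and so in $[\one,UX]$.
  Since $UX$ is fibrant, (O2) and (O3) for $\M$ show that $X|_S\to X$ is an underlying weak equivalence.
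  It is surjective on $u$ by assumption.

  (2) Let $UX$ be fibrant.
  A vertical trivial cofibration of $\M^{\dag}$ is a retract of a relative $FI_0$-cell complex by Lemma~\ref{lem.vertical} (2).
  By Notation~\ref{not.free}, it is a projective cofibration of $\M^{\ai}$, and hence a projective trivial cofibration.
  As $X$ is projectively fibrant, it is prefibrant in $\M^{\dag}$.
  By (1), Proposition~\ref{prop.fibrations} applies to $\M^{\dag}$ and shows that $X$ is fibrant.
\end{proof}

\begin{proposition}\label{prop.cartesian}
  If $\M$ is tractable, then so is $\M^{\dag}$.
  If $\M$ is cartesian and $\one$ is terminal, then $\M^{\dag}$ is cartesian.
\end{proposition}

\begin{proof}
  Since $U$ creates trivial fibrations, $F$ carries any set of generating cofibrations to a set of generating cofibrations.
  It preserves cofibrant objects, which gives the first assertion.

  Under the second hypothesis, the product of $\M^{\dag}$ preserves colimits in each variable.
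  So $\M^{\dag}$ is cartesian closed, and its terminal object $\one$ is cofibrant.
  The natural map $L(UX\times A)\to X\times LA$ is an isomorphism, as one sees on the two summands.

  Let $i:A\to B$ be a cofibration of $\M^{\dag}$.
  For $j\in I_0$, the map $i\mathbin{\square}Fj$ is a pushout in $\M^{\ai}$ of
  \[
    i\mathbin{\square}Lj\cong L(Ui\mathbin{\square}j).
  \]
  It therefore lifts against all underlying trivial fibrations, and is a cofibration of $\M^{\dag}$.
  Also $i\mathbin{\square}(\varnothing\to\one)=i$.
  Hence $i\mathbin{\square}k$ is a cofibration for every cofibration $k:K\to K'$.

  If $i$ is trivial, then $U(i\mathbin{\square}k)$ is a trivial cofibration.
  Given an object $(b,z)$ of $B\times K'$, choose $a\in\Ob A$ with $[ia]=[b]$ in $u(B)$.
  Applying the dagger map $(\id,z):B\to B\times K'$ gives $[(ia,z)]=[(b,z)]$.
  So $i\mathbin{\square}k$ is a dagger equivalence.
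\end{proof}

\subsection{The rectification theorem}

We now identify the homotopy theory of $\M^{\dag}$.
The inverse equivalence restricts a fibrant anti-involutive object to the chosen fixed objects.
It is a homotopical form of the Hermitian completion of \cite{SS24}.

\begin{definition}\label{def.Dag}
  Let $\calN$ be an $\infty$-category with a $C_2$-action and an object $\one\in\calN^{hC_2}$.
  An object of $\Dagg(\calN)$ is a pair $(X,P)$, where $X\in\calN^{hC_2}$ and
  \[
    P\subseteq\pi_0\Map_{\calN^{hC_2}}(\one,X)=\pi_0\bigl(\Map_{\calN}(\one,X)^{hC_2}\bigr)
  \]
  is a subset which surjects onto $\pi_0\Map_{\calN}(\one,X)$.
  The space of maps $(X,P)\to(X',P')$ is the union of the components of $\Map_{\calN^{hC_2}}(X,X')$ which carry $P$ into $P'$.
\end{definition}

If $\calN$ consists of $(\infty,1)$-categories or of enriched $\infty$-categories, then $\Map_{\calN}(\one,-)$ is the space of objects, and we recover \cite[Definitions 2.3 and 4.1]{FHJ24}.

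We need two forms of a theorem of Hinich \cite[Proposition 2.1.4]{Hin16}; for the first, see also \cite[Theorem B.2.1]{PT24}.

\begin{fact}\label{fact.hinich}
  We have:
  \begin{enumerate}
    \item if $\calE\to\mathcal B$ is a cocartesian fibration and $B\to\mathcal B$ is a localization at $W$, then $B\times_{\mathcal B}\calE\to\calE$ is a localization at the cocartesian lifts of $W$;
    \item if a map of cartesian fibrations over a common base is a localization on each fiber, at classes of arrows preserved by the transition functors, then it is a localization at the union of these classes.
  \end{enumerate}
\end{fact}

\begin{lemma}\label{lem.ai-infty}
  There is an equivalence $(\M^{\ai})_\infty\simeq(\M_\infty)^{hC_2}$ over $\M_\infty$.
\end{lemma}

\begin{proof}
  The category $\M^{\ai}$ is $\M^{hC_2}$, and $\M\to\M_\infty$ is equivariant.
  This gives a comparison functor over $\M_\infty$.
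  Both functors to $\M_\infty$ are conservative, preserve colimits and have left adjoints; for the source this is Lemma~\ref{lem.ai}.
  On both sides the free object on $X$ has underlying object $X\amalg X^{\op}$, and the map between them is the identity on each summand.
  The monadicity criterion \cite[Corollary 4.7.3.16]{HA} says that such a functor is an equivalence.
\end{proof}

\begin{theorem}\label{thm.rectification}
  The assignment $X\mapsto(X,u(X))$ induces an equivalence
  \[
    (\M^{\dag})_\infty\simeq\Dagg(\M_\infty).
  \]
  In particular, $\RMap_{\M^{\dag}}(\one,X)$ is the union of the components of $\RMap_{\M}(\one,UX)^{hC_2}$ which contain an object of $X$.
\end{theorem}

\begin{proof}
  Let $\calE$ be the $\infty$-category of all pairs $(Y,P)$ with $Y\in(\M^{\ai})_\infty$ and $P\subseteq h(Y)$.
  By Lemma~\ref{lem.ai-infty}, it contains $\Dagg(\M_\infty)$ as a full subcategory.
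  The assignment in the statement defines $a:(\M^{\dag})_\infty\to\calE$, with values in $\Dagg(\M_\infty)$ by (O2).

  Direct image of subsets makes $\calE\to(\M^{\ai})_\infty$ a cocartesian fibration.
  Its pullback to the category of fibrant objects of $\M^{\ai}$ is the ordinary category $E$ of pairs $(Y,P)$ with $Y$ fibrant.
  By Fact~\ref{fact.hinich} (1), $\calE$ is the localization of $E$ at the class $W_E$ of weak equivalences $f:(Y,P)\to(Y',P')$ with $f(P)=P'$.

  \emph{The inverse functor:}
  Define $b:E\to\M^{\dag}$ by
  \[
    b(Y,P):=Y|_{S(P)},
    \quad\text{where}\quad
    S(P):=\{y\in\Fix Y\mid[y]\in P\}.
  \]
  The map $S(P)\to P$ is surjective, because $\one$ is cofibrant and $Y$ is fibrant.

  Let $f:(Y,P)\to(Y',P')$ lie in $W_E$, and put $S:=S(P)$ and $S':=S(P')$.
  Then $b(f)$ is the composite
  \[
    Y|_S\to Y'|_S\to Y'|_{S'}.
  \]
  The functor $Z\mapsto Z|_S$ on the model category $\M_{\delta S/}$ preserves trivial fibrations, by (O1) and the universal property of $Z|_S$.
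  By Ken Brown's lemma, it preserves weak equivalences between fibrant objects.
  So the first map is a vertical dagger equivalence.

  The dagger object $Y'|_{S'}$ is fibrant by Proposition~\ref{prop.fibrations} (2) and Theorem~\ref{thm.fibrant}.
  Since $f(P)=P'$, every $y'\in S'$ is joined to some $fy$, with $y\in S$, by a map $\bbH\to Y'$.
  This map lifts to $Y'|_{S'}$.
  By (O2) and (O3) for $\M^{\dag}$, the second map is a dagger equivalence.
  Hence $b$ descends to a functor $b:\calE\to(\M^{\dag})_\infty$.

  \emph{The two composites:}
  The natural map $\varepsilon:b(Y,P)\to Y$ carries $u(b(Y,P))$ onto $P$, and so gives a transformation $ab\to\id_{\calE}$.
  If $(Y,P)\in\Dagg(\M_\infty)$, then $S(P)\to[\one,UY]$ is surjective.
  In this case $U\varepsilon$ is a weak equivalence by (O3).
  Thus $ab\to\id$ is an equivalence on $\Dagg(\M_\infty)$.

  For $X\in\M^{\dag}$, the map $X\to RX$ factors naturally as
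  \[
    X\to b(RX,u(X))\xrightarrow{\varepsilon}RX.
  \]
  By the preceding paragraph and two-out-of-three, the first map is an underlying weak equivalence and a bijection on $u$.
  Therefore $\id\simeq ba$.

  The last assertion follows because $u(\one)$ consists of the class of the identity.
\end{proof}

\section{The enriched dagger Bergner model structure}\label{sec.bergner}

In this section, we apply Theorem~A to enriched categories.
Throughout, $\V$ is a combinatorial closed symmetric monoidal model category which satisfies the monoid axiom and has cofibrant unit.
Examples are simplicial sets with the Kan--Quillen or the Joyal model structure, chain complexes over a commutative ring, and symmetric spectra with the stable model structure.

\subsection{Enriched categories}

We verify (O1)--(O3) for the category $\Cat(\V)$ of small $\V$-categories.
The word \emph{local} refers to hom-objects.
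For a $\V$-category $C$, the category $\pi_0C$ is obtained by taking homotopy classes of maps from the unit into each hom-object.
A \emph{DK-equivalence} is a local weak equivalence which is essentially surjective on $\pi_0$.

\begin{fact}[{\cite[Theorem 1.1 and Corollary 1.3]{Mur15}}]\label{fact.muro}
  The category $\Cat(\V)$ has a combinatorial model structure whose weak equivalences are the DK-equivalences and whose trivial fibrations are the local trivial fibrations which are surjective on objects.
  It is left proper if every object of $\V$ is cofibrant.
\end{fact}

\begin{notation}
  Let $\bbA(K)$ be the free $\V$-category on objects $0,1$ and a hom-object $K$ from $0$ to $1$.
  Let $I_0$ and $J_0$ be the images under $\bbA$ of generating cofibrations and generating trivial cofibrations of $\V$.
  The maps in $J_0$ are vertical trivial cofibrations, and the $J_0$-injective maps are the local fibrations.
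\end{notation}

\begin{proposition}\label{prop.CatV}
  $\Cat(\V)$ is a model category with objects, and passage to the opposite $\V$-category is a reversal.
\end{proposition}

\begin{proof}
  The adjoints of $\Ob$ are given by the free $\V$-category on a set and by the $\V$-category with terminal hom-objects.
  Fact~\ref{fact.muro} gives (O1) and the assertion about opposites.

  (O3) The set of isomorphism classes of $\pi_0C$ is a functor of $C$ which inverts DK-equivalences.
  So objects which agree in $[\one,C]$ are isomorphic in $\pi_0C$.
  Under the hypothesis of (O3), the fully faithful functor $C|_S\to C$ is therefore essentially surjective on $\pi_0$.

  (O2) Let $C\to D$ be a fibrant replacement.
  Every element of $[\one,D]$ is represented by an object of $D$, and every such object is isomorphic in $\pi_0D$ to one coming from $C$.
  It suffices to show that objects $x,y$ which are isomorphic in $\pi_0D$ agree in $[\one,D]$.
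  We use the familiar device of comparing endomorphism objects through those of an arrow.

  The $\V$-presheaves on $D$ form a $\V$-model category with objectwise weak equivalences and fibrations \cite[Theorem 6.1]{SS03}.
  Write $\underline{\Hom}$ for its hom-objects.
  Representable presheaves are cofibrant because the unit is, and fibrant because $D$ is locally fibrant.
  An isomorphism $x\cong y$ is represented by a map from the unit to $D(x,y)$, which induces a weak equivalence $g:D(-,x)\to D(-,y)$.
  Factor $(\id,g)$ as a trivial cofibration followed by a fibration $P\to D(-,x)\times D(-,y)$.
  Then $P$ is cofibrant and fibrant, and both projections are trivial fibrations.

  Let $D'$ be the $\V$-category on $\Ob D\amalg\{P\}$ whose hom-objects are those of the corresponding presheaves.
  The inclusion $D\to D'$ is fully faithful by the Yoneda lemma.
  It is a DK-equivalence, since $P\to D(-,x)$ induces weak equivalences on $\underline{\Hom}(Z,-)$ for all $Z\in\Ob D'$ and so is invertible in $\pi_0D'$.

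  Let $q:P\to Q$ be either projection.
  Let $T$ be the $\V$-category whose two objects are the arrows $q$ and $\id_Q$, with
  \[
    T(A\to Q,\,B\to Q):=\underline{\Hom}(A,B)\times_{\underline{\Hom}(A,Q)}\underline{\Hom}(Q,Q).
  \]
  The second projection is a base change of a trivial fibration.
  It defines a DK-equivalence from $T$ to a $\V$-category with one object, so the two objects of $T$ agree in $[\one,T]$.
  The first projection defines a functor $T\to D'$ sending them to $P$ and $Q$.
  Hence $x$, $P$ and $y$ all agree in $[\one,D']\cong[\one,D]$.
\end{proof}

\subsection{The model structure and its fibrations}

The objects of $\Cat(\V)^{\dag}$ are the dagger $\V$-categories in the usual strict sense.

\begin{lemma}\label{lem.local}
  The prefibrations of $\Cat(\V)^{\dag}$ are the local fibrations.
\end{lemma}

\begin{proof}
  By Remark~\ref{rem.F}, the maps of $FJ_0$ are vertical trivial cofibrations, and the $FJ_0$-injective maps are the local fibrations.
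  Factor an arbitrary vertical trivial cofibration as a relative $FJ_0$-cell complex followed by a local fibration $q$.
  Then $q$ is vertical and a local weak equivalence, hence a trivial fibration.
  So the given map is a retract of the cell complex.
\end{proof}

\begin{theorem}[The enriched dagger Bergner model structure]\label{thm.enriched}
  The category $\Cat(\V)^{\dag}$ has a combinatorial model structure presenting $\Dagg(\Cat(\V)_\infty)$, in which:
  \begin{enumerate}
    \item the weak equivalences are the local weak equivalences $f$ with $u(f)$ surjective;
    \item the fibrant objects are the locally fibrant ones;
    \item a map $p$ with fibrant target is a fibration if and only if it is a local fibration and $\Pi(p)$ is an isofibration.
  \end{enumerate}
  It is left proper if every object of $\V$ is cofibrant.
\end{theorem}

\begin{proof}
  Apply Theorems~\ref{thm.existence}, \ref{thm.fibrant} and \ref{thm.rectification} to Proposition~\ref{prop.CatV}.
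  For (1), objects with the same class in $u(C)$ agree in $[\one,UC]$ and are thus isomorphic in $\pi_0C$.
  So a local weak equivalence which is surjective on $u$ is a DK-equivalence.
  Parts (2) and (3) follow from Lemma~\ref{lem.local}, Proposition~\ref{prop.fibrations} and Corollary~\ref{cor.isofibration}.
\end{proof}

\begin{remark}\label{rem.sCat}
  For Kan--Quillen simplicial sets, this model structure has the same generating cofibrations and the same fibrant objects as the one in \cite[Theorem 2.4.11 and Corollary 2.4.14]{Aka26a}.
  These data determine a model structure \cite[Proposition E.1.10]{Joy08}, so the two coincide.
\end{remark}

\begin{remark}
  If $\V$ is also left proper and tractable, then $\Cat(\V)_\infty$ is the $\infty$-category of $\V_\infty$-enriched $\infty$-categories \cite{Hau15}.
  Thus $\Cat(\V)^{\dag}$ presents $\dCat[\V_\infty]$, for the $C_2$-action induced by strict opposites.

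  The reversal may also be twisted by a strict symmetric monoidal involution of the model category $\V$, with no change in the proofs.
  Complex conjugation gives dg categories over $\mathbb C$ with an antilinear dagger.
\end{remark}

We remove the fibrancy hypothesis by a pullback argument of the kind used by Bousfield and Friedlander \cite[Appendix A]{BF78}.

\begin{theorem}\label{thm.right-proper}
  Suppose that $\V$ is right proper.
  A map $p:C\to D$ of $\Cat(\V)^{\dag}$ is a fibration if and only if it is a local fibration and $\Pi(p)$ is an isofibration.
  Moreover, $\Cat(\V)^{\dag}$ is right proper.
\end{theorem}

\begin{proof}
  Pullbacks are computed on objects and on hom-objects.
  So local weak equivalences are stable under pullback along local fibrations.
  Using $FJ_0$, choose a vertical weak equivalence $r:D\to D'$ with $D'$ fibrant.

  \emph{Sufficiency:}
  Factor $rp$ as a relative $FJ_0$-cell complex $C\to C'$ followed by a local fibration $p'$.
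  Since $\Pi(p')\cong\Pi(p)$, the map $p'$ is a fibration by Theorem~\ref{thm.enriched}.
  Put $P:=D\times_{D'}C'$.
  Then $P\to D$ is a fibration and $P\to C'$ is a vertical weak equivalence.
  Hence $C\to P$ is a vertical weak equivalence.
  Factor it as a vertical trivial cofibration $C\to Z$ followed by a trivial fibration.
  By Lemma~\ref{lem.local}, $C\to Z$ has a retraction over $D$.
  So $p$ is a retract of the fibration $Z\to P\to D$.

  \emph{Necessity:}
  Let $p$ be a fibration; it is a local fibration by Lemma~\ref{lem.local}.
  Let $\alpha:pc\to d$ be an arrow of $\Pi(D)$.
  By Corollary~\ref{cor.isofibration} (1), $r\alpha=\psi(\tau)$ for some $\psi:\bbH\to D'$.
  Factor $\psi$ as a relative $FJ_0$-cell complex $\bbH\to\bbH'$ followed by a local fibration.
  Then $D\times_{D'}\bbH'\to\bbH'$ is a vertical weak equivalence.
  Factor $\one\amalg\one\to D\times_{D'}\bbH'$ as a vertical cofibration $\one\amalg\one\to K$ followed by a trivial fibration.

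  The vertical weak equivalences $K\to\bbH'\leftarrow\bbH$ transport $\tau$ to an arrow $\beta:0\to1$ of $\Pi(K)$ over $\alpha$.
  They also show that $0:\one\to K$ is a trivial cofibration.
  So $K\to D$ lifts to $C$ with $0\mapsto c$, and the image of $\beta$ lifts $\alpha$.

  \emph{Right properness:}
  Let $p$ be a fibration and $f:B\to D$ a weak equivalence.
  The projection $B\times_DC\to C$ is a local weak equivalence.
  For $c\in\Ob C$, there is an arrow $pc\to fb$ in $\Pi(D)$ for some $b$, by Theorem~\ref{thm.fibrant} (1).
  Lift it to $c\to c'$.
  Then $(b,c')$ is an object of the pullback whose image has the class of $c$.
\end{proof}

It is asked in \cite[Remark 2.4.16]{Aka26a} whether a local Kan fibration is a dagger Bergner fibration once it is an isofibration on the coherently unitary classes of the homotopy categories.
It need not be.

\begin{example}\label{ex.circle}
  Let $C$ and $D$ be the one-object simplicial categories with endomorphism monoids $\Sing\mathbb R$ and $\Sing(\mathbb R/\mathbb Z)$.
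  These monoids are commutative, so the identity maps are daggers.
  The covering map gives a local Kan fibration $p:C\to D$.
  Both homotopy categories are terminal, so $p$ satisfies the condition above.

  Define a dagger functor $\psi:\bbH\to D$ by sending $\bbH(i,j)$ to the vertex $0$ if $i=j$, and to the vertex $\frac12$ otherwise.
  Suppose that it lifts to $C$.
  Each $\bbH(i,j)$ is connected and the fibers of $p$ are discrete, so the lift has a constant value $c_{ij}\in\mathbb R$ on $\bbH(i,j)$.
  Preservation of identities, composition and daggers gives $c_{00}=0$, $c_{01}+c_{10}=c_{00}$ and $c_{01}=c_{10}$.
  Hence $c_{01}=0$, whereas $c_{01}\in\frac12+\mathbb Z$.
  So $p$ does not lift against $e$ and is not a fibration.
\end{example}

\section{The dagger Joyal model structure}\label{sec.joyal}

In this section, $\sSet$ carries the Joyal model structure.
We recognize the dagger Joyal model structure as an instance of Theorem~A and read off Theorem~C.

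\subsection{Identification of the model structure}

Let $\Ob X$ be the set of vertices of $X$, and let the reversal be the opposite simplicial set.

\begin{lemma}\label{lem.joyal}
  With these choices, $\sSet$ is a model category with objects.
  The resulting model structure on $\sSet^{\dag}$ is that of \cite[Theorem B]{Aka26a}.
\end{lemma}

\begin{proof}
  For (O1), take the maps $\partial\Delta^n\to\Delta^n$ with $n\geq1$.
  Filling inner horns gives a vertical fibrant replacement, whence (O2).
  For a quasi-category $X$, the map $X|_S\to X$ is a trivial fibration onto the full subcategory spanned by the image of $S$, whence (O3).

  The model structure of \cite{Aka26a} has the same generating cofibrations as ours.
  Its weak equivalences are created by rigidification $\mathfrak C:\sSet^{\dag}\to\sCat^{\dag}$, whose target is the model category of Remark~\ref{rem.sCat}.
  Ordinary rigidification preserves and reflects weak equivalences and is a left Quillen equivalence \cite[Theorem 2.2.5.1]{HTT}.
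  It lifts to a Quillen equivalence between the projective structures on $\sSet^{\ai}$ and $\sCat^{\ai}$ \cite{DCH19}; indeed, the forgetful functors create weak equivalences and fibrations and preserve cofibrant objects.
  Thus $h(X)\cong h(\mathfrak CX)$, compatibly with $\Ob X=\Ob\mathfrak CX$.
  Hence $u(X)\cong u(\mathfrak CX)$, and $\mathfrak C$ preserves and reflects dagger equivalences in the sense of Definition~\ref{def.u}.
\end{proof}

\subsection{Dagger quasi-categories and their fibrations}

A \emph{dagger quasi-category} is a dagger object $X$ such that $UX$ is a quasi-category.
The treatment of inner fibrations below adapts Stevenson's argument for ordinary simplicial sets \cite{Ste18}.

\begin{theorem}\label{thm.joyal}
  The dagger Joyal model structure is cartesian, and its fibrant objects are the dagger quasi-categories.
  A map $p:X\to Y$ of dagger quasi-categories is a fibration if and only if $Up$ is an inner fibration and $\Pi(p)$ is an isofibration.
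\end{theorem}

\begin{proof}
  The Joyal model structure is cartesian, so the first sentence follows from Proposition~\ref{prop.cartesian} and Theorem~\ref{thm.fibrant}.
  By Corollary~\ref{cor.isofibration}, it remains to show that $p$ is a prefibration exactly when $Up$ is an inner fibration.
  Let $\Lambda$ be the image under $F$ of the inner horn inclusions.
  It consists of vertical trivial cofibrations by Remark~\ref{rem.F}, which gives one implication.

  Conversely, let $Up$ be an inner fibration and let $A\to B$ be a vertical trivial cofibration.
  Choose a relative $\Lambda$-cell complex $B\to B'$ with $B'$ a dagger quasi-category.
  Factor $A\to B'$ as a relative $\Lambda$-cell complex $A\to Z$ followed by a $\Lambda$-injective map $q$.
  Then $Uq$ is an inner fibration and an equivalence of quasi-categories, and it is bijective on vertices.
  It induces an isomorphism of homotopy categories, so it is a Joyal fibration \cite[Corollary 2.4.6.5]{HTT}, and hence a trivial fibration.
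  Therefore $A\to B'$ is a retract of $A\to Z$ and lifts against $p$.
  Every map $B\to Y$ extends over $B'$, so $A\to B$ lifts against $p$ too.
\end{proof}

\begin{remark}
  The proof of Theorem~\ref{thm.existence} still gives a model structure if $I^{\dag}$ is enlarged by any set of underlying cofibrations.
  Since $\sSet^{\dag}$ is a presheaf category \cite[\S3.2]{Aka26a}, its monomorphisms are generated by a set.
  So it has a second model structure, with the same weak equivalences and all monomorphisms as cofibrations.
  By \cite[\S3.3]{Aka26a}, rigidification is not left Quillen for that structure.
\end{remark}

\section{Models for dagger \texorpdfstring{$(\infty,n)$}{(infinity,n)}-categories}\label{sec.higher}

In this section, we prove Theorem~D.
We first describe fully-dagger $(\infty,n)$-categories by iterated enrichment (Theorem~\ref{thm.induction}).
We then realize each step of the iteration by applying Theorem~A to Segal precategories.

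\subsection{Enrichment in sections}

We recall enriched $\infty$-categories in the cartesian case, and describe the categories enriched in an $\infty$-category of sections.

Let $\calV$ be an $\infty$-category with finite products.
For a space $S$, let $\Delta_S^{\op}\to\Delta^{\op}$ be the left fibration with fiber $S^{m+1}$ over $[m]$.
A \emph{flagged $\calV$-category} with space of objects $S$ is a functor $X:\Delta_S^{\op}\to\calV$ whose Segal maps
\[
  X(x_0,\dots,x_m)\to\prod_{i=1}^mX(x_{i-1},x_i)
\]
are equivalences for all $m\geq0$.
These form a cartesian fibration $\Alg(\calV)\to\An$, whose cartesian arrows are the fully faithful functors.
We call $X$ \emph{complete} if the Segal space obtained by applying $\Map_{\calV}(*,-)$ is complete.

\begin{fact}[{\cite[Theorems 5.6.6 and 5.3.17]{GH15}}]\label{fact.GH}
  The complete objects form a reflective subcategory $\Cat[\calV]\subseteq\Alg(\calV)$.
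  The reflection $X\mapsto\widehat X$ is the localization at the fully faithful and essentially surjective functors, and its unit is such a functor.
  It remains such a localization when restricted to the full subcategory $\Alg(\calV)_{\Set}$ on which $S$ is a set.
\end{fact}

Write $\iota_0:=\Map(\one,-)$ for the space of objects on $\Cat[\calV]$, where $\one$ is terminal.
The completion map $X\to\widehat X$ is cartesian, and the restriction of a complete $Y$ along a $\pi_0$-surjection has completion $Y$.
Hence $X\mapsto(\widehat X,\,S\to\iota_0\widehat X)$ gives an equivalence
\begin{equation}\label{eq.flag}
  \Alg(\calV)\simeq\{(Y\in\Cat[\calV],\ S\to\iota_0Y\text{ surjective on }\pi_0)\}.
\end{equation}

Order reversal on $\Delta$ defines the action of $C_2$ by opposites on $\Alg(\calV)$.
Composition with a product-preserving functor $\calV\to\calV'$ commutes with this action.
Both operations preserve fully faithful and essentially surjective functors.
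So they descend to $\Cat[-]$, and \eqref{eq.flag} is equivariant and natural in $\calV$.
Following \cite[Definition 4.1]{FHJ24}, we put
\[
  \dCat[\calV]:=\Dagg(\Cat[\calV]).
\]

For a diagram $\calV_\bullet$ of $\infty$-categories indexed by $I$, let $\Gamma(I,\calV_\bullet)$ be the $\infty$-category of all sections of the associated cocartesian fibration.

\begin{lemma}\label{lem.sections}
  Let $I$ be a small category with an initial object $0$.
  Let $\calV_\bullet$ be an $I$-diagram of $\infty$-categories with finite products and product-preserving functors.
  There is a $C_2$-equivariant fully faithful functor
  \[
    \Cat[\Gamma(I,\calV_\bullet)]\to\Gamma(I,\Cat[\calV_\bullet]),
    \qquad X\mapsto X_\bullet .
  \]
  Its image consists of the sections for which every $\iota_0X_0\to\iota_0X_i$ is surjective on $\pi_0$.
  Moreover, $\iota_0X\simeq\iota_0X_0$, and $X(x,y)$ is the section $i\mapsto X_i(x,y)$.
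\end{lemma}

\begin{proof}
  We have $\Fun(\Delta_S^{\op},\Gamma(I,\calV_\bullet))\simeq\Gamma(I,\Fun(\Delta_S^{\op},\calV_\bullet))$, naturally in $S$.
  Products of sections are computed pointwise, so the Segal conditions correspond.
  We obtain an equivariant equivalence of cartesian fibrations over $\An$,
  \[
    \Alg(\Gamma(I,\calV_\bullet))\simeq\Gamma(I,\Alg(\calV_\bullet))\times_{\Fun(I,\An)}\An .
  \]
  By \eqref{eq.flag}, the right side consists of a section $X_\bullet$ of $\Cat[\calV_\bullet]$, a space $S$, and a cone $S\to\iota_0X_\bullet$ whose components are surjective on $\pi_0$.
  Since $0$ is initial, a cone is the same as a map $S\to\iota_0X_0$.

  The terminal section $*$ of $\calV_\bullet$ is cocartesian.
  So, for every section $v_\bullet$,
  \[
    \Map(*,v_\bullet)\simeq\lim_{i\in I}\Map_{\calV_i}(*,v_i)\simeq\Map_{\calV_0}(*,v_0).
  \]
  A flagged $\Gamma(I,\calV_\bullet)$-category is therefore complete if and only if its component at $0$ is complete.
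  This means that $S\to\iota_0X_0$ is an equivalence, which gives the embedding and its image.
  Completion does not change hom-objects, which gives the last assertion.
\end{proof}

\subsection{Fully-dagger \texorpdfstring{$(\infty,n)$}{(infinity,n)}-categories}

We express the chains of \cite[\S3]{FHJ24} as sections, so that Lemma~\ref{lem.sections} applies to them.

\begin{construction}
  Put $\calC_0:=\An$ and $\calC_k:=\Cat[\calC_{k-1}]$.
  Then $\calC_k$ is the $\infty$-category of $(\infty,k)$-categories \cite{Hau15}.
  Let $G_0$ be the trivial group, and let $G_k:=C_2\times G_{k-1}$ act on $\calC_k$ through opposites and through the enrichment.
  Its $j$-th factor reverses $j$-morphisms.

  The inclusion $\An\to\calC_1$, $S\mapsto\operatorname{colim}_S\one$, is equivariant for the trivial action on $\An$.
  Applying $\Cat[-]$ repeatedly gives inclusions $\calC_k\to\calC_{k+1}$, equivariant along the projection $G_{k+1}\to G_k$ which forgets the last factor.
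  They preserve finite products.
  Their right adjoints $\iota_k$ satisfy $(\iota_kX)(x,y)\simeq\iota_{k-1}(X(x,y))$ for $k\geq1$.

  Let $I_n\to[n]$ be the right fibration with fibers $BG_k$ defined by these projections.
  Thus $I_n$ has objects $0,\dots,n$ and $\Hom(k,l)=G_k$ for $k\leq l$.
  The actions and inclusions form a diagram $\calC_\bullet$ on $I_n$, and we put $\calL_n:=\Gamma(I_n,\calC_\bullet)$.
  Taking sections first along the fibers $BG_k$ \cite[Corollary 3.2.2.12]{HTT} identifies $\calL_n$ with the $\infty$-category of chains
  \[
    X_0\to X_1\to\dots\to X_n,
  \]
  where $X_k\in\calC_k^{hG_k}$ and $X_k\to X_{k+1}$ is a map in $\calC_{k+1}^{hG_{k+1}}$.

  For $n\geq1$, the category $I_n$ is obtained from $BC_2\times I_{n-1}$ by adjoining the initial object $0$.
  By construction, $\calC_\bullet$ restricts on $BC_2\times I_{n-1}$ to the diagram $\Cat[\calC_\bullet]$ with its action by opposites.
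\end{construction}

For $k\geq1$, a functor is \emph{$k$-surjective} if it is essentially surjective and its maps on hom-objects are $(k-1)$-surjective.
It is \emph{$k$-faithful} if its maps on hom-objects are $(k-1)$-faithful.
Here $0$-surjective means essentially surjective, and $0$-faithful means fully faithful.
In \cite{FHJ24}, these conditions are called essential surjectivity on $(\leq k)$-morphisms and full faithfulness on $(\geq k+1)$-morphisms.

\begin{definition}[{\cite[Definitions 3.3 and 3.4]{FHJ24}}]
  The full subcategory $\dCat_{(\infty,n)}\subseteq\calL_n$ of \emph{fully-dagger $(\infty,n)$-categories} consists of the chains such that, for $0\leq k<n$:
  \begin{itemize}
    \item[$(a_k)$] $X_k\to X_{k+1}$ is $k$-surjective;
    \item[$(b_k)$] $X_k\to(\iota_kX_{k+1})^{hC_2}$ is $k$-faithful, where $C_2$ is the last factor of $G_{k+1}$.
  \end{itemize}
  In particular, $\dCat_{(\infty,0)}=\An$.
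\end{definition}

\begin{theorem}\label{thm.induction}
  For every $n\geq1$, there is an equivalence
  \[
    \dCat[\dCat_{(\infty,n-1)}]\simeq\dCat_{(\infty,n)}.
  \]
\end{theorem}

\begin{proof}
  Put $\calD:=\dCat_{(\infty,n-1)}$.
  The conditions $(a_k)$ and $(b_k)$ are stable under finite products.
  So $\Cat[\calD]$ is the full subcategory of $\Cat[\calL_{n-1}]$ on the objects whose hom-objects lie in $\calD$.

  Apply Lemma~\ref{lem.sections} to $I_{n-1}$ and take homotopy fixed points.
  This embeds $\Cat[\calL_{n-1}]^{hC_2}$ in
  \[
    \Gamma(I_{n-1},\Cat[\calC_\bullet])^{hC_2}\simeq\Gamma(I_n\setminus\{0\},\calC_\bullet).
  \]
  Its image consists of the chains $X=(X_1\to\dots\to X_n)$ in which all maps are essentially surjective.
  The space of objects of $X$ is $\iota_0X_1$, and its hom-objects are the chains
  \[
    X(x,y)=\bigl(X_1(x,y)\to\dots\to X_n(x,y)\bigr),\qquad x,y\in\iota_0X_1.
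  \]

  Let $1\leq k<n$.
  Every object of $X_k$ is equivalent to one coming from $X_1$.
  So $X$ satisfies $(a_k)$ if and only if all $X(x,y)$ satisfy $(a_{k-1})$.
  The hom-objects of a limit are the limits of the hom-objects.
  Hence the functor in $(b_k)$ induces on hom-objects the maps
  \[
    X_k(x,y)\to\bigl(\iota_{k-1}(X_{k+1}(x,y))\bigr)^{hC_2}.
  \]
  So $X$ satisfies $(b_k)$ if and only if all $X(x,y)$ satisfy $(b_{k-1})$.
  Since $(a_k)$ includes essential surjectivity, $\Cat[\calD]^{hC_2}$ is the $\infty$-category of all chains $X_1\to\dots\to X_n$ satisfying $(a_k)$ and $(b_k)$ for $1\leq k<n$.

  By adjunction, the extensions of such chains to $I_n$ form the comma $\infty$-category of triples
  \[
    \bigl(X,\ X_0\in\An,\ X_0\to(\iota_0X_1)^{hC_2}\bigr).
  \]
  Condition $(b_0)$ says that $X_0$ is the union of a set $P$ of components.
  Condition $(a_0)$ says that $P$ surjects onto $\pi_0\iota_0X_1$.
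  A map $X\to X'$ extends to the triples if and only if it carries $P$ into $P'$, and the space of extensions is then contractible.
  These triples therefore form $\Dagg(\Cat[\calD])$.
\end{proof}

\subsection{Iterated dagger Segal precategories}

Let $\V$ be a tractable left proper cartesian model category.
A product of trivial fibrations is a trivial fibration, and products preserve weak equivalences between cofibrant objects.
So products preserve all weak equivalences, and $\V\to\V_\infty$ preserves finite products.

A \emph{$\V$-precategory} is a set $S$ together with a functor $X:\Delta_S^{\op}\to\V$ such that $X(x)=*$ for all $x\in S$.
It is \emph{Segal} if its Segal maps are weak equivalences.
We write $\Seg(\V)\subseteq\PC(\V)$ for the resulting categories.
Composition with $\V\to\V_\infty$ gives a functor
\[
  \gamma:\Seg(\V)\to\Alg(\V_\infty)_{\Set}
\]
which is equivariant for order reversal.
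Full faithfulness and essential surjectivity in $\Seg(\V)$ are detected by $\gamma$.

\begin{fact}[{\cite[Chapters 12, 13 and 19]{Sim12}}]\label{fact.simpson}
  The category $\PC(\V)$ has a tractable left proper cartesian model structure, the Reedy structure, in which:
  \begin{enumerate}
    \item the cofibrations are generated by $\varnothing\to *$ and a set of maps bijective on objects;
    \item fibrant objects are Segal, and every object has a weak equivalence to a Segal precategory which is the identity on objects;
    \item a map of Segal precategories is a weak equivalence if and only if it is fully faithful and essentially surjective.
  \end{enumerate}
\end{fact}

Simpson's definitions of the cofibrations and weak equivalences are symmetric under order reversal on $\Delta$.
The next lemma is essentially Haugseng's comparison \cite[\S6]{Hau15}.
We include the argument, since we need it equivariantly and under the present hypotheses.

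\begin{lemma}\label{lem.PC}
  The functor $X\mapsto\widehat{\gamma X}$ induces a $C_2$-equivariant equivalence $\PC(\V)_\infty\simeq\Cat[\V_\infty]$.
  Moreover, $\PC(\V)$ is a model category with objects and a reversal, and $\one$ is terminal in it.
\end{lemma}

\begin{proof}
  Fix a set $S$.
  Let $\Seg'_S\subseteq\Fun(\Delta_S^{\op},\V)$ consist of the diagrams whose Segal maps are weak equivalences for all $m\geq0$; in these, $X(x)$ is only weakly terminal.
  The projective model structure on $\Fun(\Delta_S^{\op},\V)$ presents $\Fun(\Delta_S^{\op},\V_\infty)$ \cite[Proposition 1.3.4.25]{HA}.
  Since $\V_\infty$ is presentable, the Segal condition is locality for a set of maps.
  So the levelwise fibrant objects of $\Seg'_S$ are the fibrant objects of a left Bousfield localization.
  It follows that the localization of $\Seg'_S$ at the levelwise weak equivalences is the fiber of $\Alg(\V_\infty)$ over $S$.

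  The inclusion of the precategories on $S$ into all diagrams has a left adjoint $\lambda$.
  It replaces $X(x,\dots,x)$ by $X(x,\dots,x)\amalg_{X(x)}*$ and leaves the other values unchanged.
  If $X$ is projectively cofibrant, then $X(x)\to X(x,\dots,x)$ is a cofibration.
  This follows by induction over cells, because $(x)\to(x,\dots,x)$ is a split monomorphism in $\Delta_S^{\op}$.
  If also $X\in\Seg'_S$, then $X\to\lambda X$ is a levelwise weak equivalence by left properness.
  Let $Q$ be a functorial projective cofibrant replacement.
  We have natural levelwise weak equivalences $X\leftarrow QX\to\lambda QX$ on $\Seg'_S$, and $\lambda QX\to X$ on Segal precategories.
  So the Segal precategories on $S$ have the same localization as $\Seg'_S$.

  By Fact~\ref{fact.hinich} (2), applied over $\Set$, the functor $\gamma$ is the localization at the levelwise weak equivalences which are the identity on objects.
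  Every fully faithful map of $\Alg(\V_\infty)_{\Set}$ is cartesian, hence equivalent to the image of a restriction map $X|_S\to X$.
  By Fact~\ref{fact.GH}, $\Cat[\V_\infty]$ is therefore the localization of $\Seg(\V)$ at the fully faithful and essentially surjective maps.
  This localization is $\PC(\V)_\infty$, by Fact~\ref{fact.simpson} and functorial fibrant replacement.
  The inclusion $\Seg(\V)\subseteq\PC(\V)$, the functor $\gamma$ and completion are equivariant, so the equivalence is too.

  The precategory $\delta S$ is terminal on constant sequences and initial on the others, and $\kappa S$ is terminal on all sequences.
  In particular, $\one=*$, and (O1) is Fact~\ref{fact.simpson} (1).
  For $X$ Segal, we have $[\one,X]=\pi_0\iota_0\widehat{\gamma X}$, the set of equivalence classes of objects of $X$.
  Now (O2) follows from Fact~\ref{fact.simpson} (2).
  Finally, restrictions of Segal precategories are Segal, so (O3) follows from Fact~\ref{fact.simpson} (3).
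\end{proof}

\begin{theorem}[The model structure for dagger $(\infty,n)$-categories]\label{thm.higher}
  Let $\V$ be a tractable left proper cartesian model category.
  Then $\PC(\V)^{\dag}$ is a tractable left proper cartesian model category presenting $\dCat[\V_\infty]$.
  Its fibrant objects and trivial fibrations are detected in $\PC(\V)$.

  Consequently, starting from the Kan--Quillen model category $\V_0$, the model categories $\V_n:=\PC(\V_{n-1})^{\dag}$ are defined for all $n$, are tractable, left proper and cartesian, and satisfy
  \[
    (\V_n)_\infty\simeq\dCat_{(\infty,n)}.
  \]
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem.PC}, Theorems~\ref{thm.existence} and \ref{thm.fibrant} and Proposition~\ref{prop.cartesian} apply to $\PC(\V)$.
  Theorem~\ref{thm.rectification} gives
  \[
    (\PC(\V)^{\dag})_\infty\simeq\Dagg(\PC(\V)_\infty)\simeq\dCat[\V_\infty].
  \]
  Here the equivalence of Lemma~\ref{lem.PC} respects the fixed objects $\one$ because they are terminal.
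  The second assertion follows by induction from $(\V_0)_\infty\simeq\An$ and Theorem~\ref{thm.induction}.
\end{proof}

\begin{corollary}
  For every $n$, the $\infty$-category $\dCat_{(\infty,n)}$ is presentable and cartesian closed.
\end{corollary}

\begin{proof}
  It is the localization of the combinatorial model category $\V_n$.
  The product with a cofibrant object of $\V_n$ is left Quillen and computes the product in the localization.
\end{proof}

\end{document}
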